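\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\A}{\mathrm{A}} \newcommand{\AGL}{\mathrm{AGL}} \newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cen}{\mathbf{C}} \newcommand{\D}{\mathrm{D}} \newcommand{\Fit}{\mathbf{F}^{*}}
\newcommand{\G}{\mathrm{G}} \newcommand{\GL}{\mathrm{GL}} \newcommand{\M}{\mathrm{M}}
\newcommand{\Nor}{\mathbf{N}} \newcommand{\Out}{\mathrm{Out}} \newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\PSL}{\mathrm{PSL}} \newcommand{\PSU}{\mathrm{PSU}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\Soc}{\mathrm{Soc}} \newcommand{\Sp}{\mathrm{Sp}} \newcommand{\Sy}{\mathrm{S}}
\newcommand{\Ga}{\Gamma} \newcommand{\bO}{\mathbf{O}} \newcommand{\bbF}{\mathbb{F}}
\newcommand{\oL}{\overline{\Lambda}} \newcommand{\oX}{\overline{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
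\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Locally primitive digraphs]{A Tutte--Weiss theorem for locally primitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite digraphs can be $s$-arc-transitive for arbitrarily large $s$. We prove that $s\leq3$ for every finite locally primitive digraph of valency at least $2$ whose reachability relation is universal, a condition that vertex-primitive digraphs satisfy automatically. The bound is attained, and no bound holds if either hypothesis is dropped. For $s\geq2$ we determine the possible valencies and the socles of the vertex-stabilizers, and show that every case occurs.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{digraph} $\Ga$ we mean a set of vertices carrying an irreflexive antisymmetric relation $\to$. Digraphs and groups are finite unless we say otherwise. Write $\Ga^+(v)$ and $\Ga^-(v)$ for the sets of out-neighbors and in-neighbors of a vertex $v$. In all our digraphs these sets have a common size $d$, the \emph{valency}. An \emph{$s$-arc} is a sequence $v_0\to v_1\to\dots\to v_s$. For $G\leq\Aut(\Ga)$, we call $\Ga$ \emph{$(G,s)$-arc-transitive} if $G$ is transitive on $s$-arcs, and \emph{$G$-vertex-primitive} if $G$ is primitive on vertices. A $G$-arc-transitive digraph is \emph{$G$-locally primitive} if $G_v$ is primitive on both $\Ga^+(v)$ and $\Ga^-(v)$. The letter $G$ is omitted when $G=\Aut(\Ga)$. The \emph{reachability relation} is the equivalence relation on arcs generated by having the same tail or the same head. It is \emph{universal} if it has just one class.

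For undirected graphs of valency at least $3$, Tutte~\cite{Tutte} (in valency $3$) and Weiss~\cite{Weiss} (in general) proved that $s$ is bounded, by $5$ and $7$ respectively. There $2$-arc-transitivity already implies local primitivity. For digraphs it does not, and even for locally primitive digraphs Praeger~\cite{P1989} showed that $s$ is unbounded in every valency. Further examples, with alternating and symmetric groups, are in~\cite{CLP}. Two conditions have been studied that might restore a bound.

The first is vertex-primitivity. Giudici, Li and Xia~\cite{GLX2017} found vertex-primitive $2$-arc-transitive digraphs of valency $6$, and Yin, Feng and Xia~\cite{YFX} proved that one of these is the smallest vertex-primitive $2$-arc-transitive digraph of valency at least $2$. Giudici and Xia~\cite{GX} asked whether $s$ is bounded for vertex-primitive digraphs other than directed cycles, and reduced this to almost simple groups. The bound $s\leq2$ has been obtained through the maximal subgroups of one family of simple groups at a time; see~\cite{CCGLPX,CGP,CY,GLX2019,YC,YFX}.

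The second condition is universality of the reachability relation. It is much weaker: by Lemma~\ref{lm:normalizer} it says that $G$ is generated by the stabilizers of two adjacent vertices, whereas vertex-primitivity says that $G_v$ is maximal. Cameron, Praeger and Wormald~\cite{CPW} asked whether an infinite digraph of finite valency with universal reachability relation can be $s$-arc-transitive for all $s$, and excluded prime valency. DeVos, Mohar and \v{S}\'amal~\cite{DMS} gave examples of every composite valency. Gray and M\"oller~\cite{GM} excluded $2$-arc-transitive digraphs with more than one end whose local actions are $2$-transitive.

We show that this weaker condition, together with local primitivity, gives an absolute bound for finite digraphs, and we find its exact value.

\begin{theorem}\label{th:main}
Let $\Ga$ be a finite locally primitive $s$-arc-transitive digraph of valency at least $2$ with universal reachability relation. Then $s\leq3$, and there are infinitely many such digraphs with $s=3$. If local primitivity is not required, then there are such digraphs for every $s$.
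\end{theorem}

The bound comes from a classification. Let $K_v^{+}$ and $K_v^{-}$ be the kernels of $G_v$ on $\Ga^{+}(v)$ and $\Ga^{-}(v)$.

\begin{theorem}\label{th:class}
Let $\Ga$ be a finite $G$-locally primitive $(G,2)$-arc-transitive digraph of valency $d\geq2$ with universal reachability relation, and let $s$ be the largest integer such that $\Ga$ is $(G,s)$-arc-transitive. Then, after reversing all arcs if necessary, one of the following holds, where $k\geq1$, the triple $(S,S_0,m)$ is in Table~$\ref{tb:main}$, and $T$ is a nonabelian simple group:
\begin{enumerate}[\rm (a)]
\item $K_v^+=K_v^-=1$, $\Soc(G_v)\cong\Soc(S)^k$, $d=m^k$ and $s=2$;
\item $K_v^+=K_v^-\neq1$, $\Soc(G_v)\cong\Soc(S)^k\times S_0^k$, $d=m^k$ and $s=3$;
\item $K_v^+\cong T^k$, $K_v^-=1$, $\Soc(G_v)\cong T^{2k}$, $d=|T|^k$ and $s=2$;
\item $K_v^+\cong K_v^-\cong T^k$, $K_v^+\cap K_v^-=1$, $\Soc(G_v)\cong T^{3k}$, $d=|T|^k$ and $s=2$.
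\end{enumerate}
Each of the four cases occurs. Cases {\rm(a)}, {\rm(b)} and {\rm(d)} occur for all values of their parameters.
\end{theorem}

\begin{table}[h]
\caption{The groups $S$, $S_0$, $S_1$, with $m=|S_0:S_1|$}\label{tb:main}
\[
\begin{array}{llll}\hline
S&S_0&S_1&m\\\hline
\A_6&\A_5&\D_{10}&6\\
\AGL_3(2)&\PSL_3(2)&7{:}3&8\\
\M_{12}&\M_{11}&\PSL_2(11)&12\\
\Sp_4(q),\ q\geq4\text{ even}&\SL_2(q^2)&\D_{2(q^2+1)}&q^2(q^2-1)/2\\
\POm_8^+(q)&\Omega_7(q)&\G_2(q)&q^3(q^4-1)/(2,q-1)\\\hline
\end{array}
\]
\end{table}

For instance, there are $3$-arc-transitive examples of valency $6$ with $G_v=\A_6\times\A_5$. The digraphs of~\cite{GLX2017} fall under~(a) with $S=\A_6$. The closest earlier result is~\cite[Corollary~3.4]{GLX2019}. It assumes that $G_v$ is almost simple, and obtains $s\leq2$ and the four simple groups $S$ of Table~\ref{tb:main}.

The existence statements follow from the next theorem, which shows that the obvious local conditions are sufficient.

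\begin{theorem}\label{th:exist}
Let $H=AB$ be a group of even order with proper subgroups $A$ and $B$, and let $\varphi\colon A\to B$ be an isomorphism such that
\begin{equation}\label{eq:faithful}
\text{if }Y\leq A\text{ and both }Y\text{ and }\varphi(Y)\text{ are normal in }H,\text{ then }Y=1.
\end{equation}
Then for infinitely many primes $n$ there is a $(G,2)$-arc-transitive digraph with $G=\A_n$ and universal reachability relation, having a $2$-arc $(u,v,w)$ with $(G_v,G_{uv},G_{vw})=(H,A,B)$, such that $\varphi$ is induced by an element of $G$ mapping $(u,v)$ to $(v,w)$.
\end{theorem}

Theorem~\ref{th:class} answers the question of Giudici and Xia for locally primitive digraphs, with one argument for all types of socle.

\begin{corollary}\label{co:primitive}
Let $\Ga$ be a $G$-vertex-primitive, $G$-locally primitive, $(G,s)$-arc-transitive digraph of valency at least $2$. Then $s\leq3$. If $s\geq2$, then $G_v$ is as in Theorem~$\ref{th:class}$.
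\end{corollary}

We do not treat vertex-primitive digraphs with an imprimitive local action, and we do not claim that case~(b) occurs in a vertex-primitive digraph. The proofs use the Classification of Finite Simple Groups, but no computer calculation. The proof of the bound needs only $G_v$ to be finite, which leaves the following question.

\begin{question}
Does the bound $s\leq3$ in Theorem~\ref{th:main} hold for infinite digraphs of finite valency with infinite vertex-stabilizers?
\end{question}

\section{Preliminaries}

For a group $X$ and a prime $p$, denote by $\bO_p(X)$ the largest normal $p$-subgroup, by $\bO^p(X)$ the smallest normal subgroup of $p$-power index, and by $\Fit(X)$ the generalized Fitting subgroup. A \emph{component} is a quasisimple subnormal subgroup. We use two standard facts~\cite[Chapter~9]{Isaacs}: $\Cen_X(\Fit(X))\leq\Fit(X)$, and a component of $X$ centralizes each normal subgroup that does not contain it. We write $n_p$ for the $p$-part of $n$, and recall that $(k!)_p\leq p^{(k-1)/(p-1)}$. Throughout, $T$ denotes a nonabelian simple group.

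\subsection{Arc-transitive digraphs}

The first lemma is immediate from the definitions.

\begin{lemma}\label{lm:criterion}
Let $\Ga$ be $(G,j)$-arc-transitive, where $j\geq0$, and let $(v_0,\dots,v_j)$ be a $j$-arc. Then $\Ga$ is $(G,j+2)$-arc-transitive if and only if $G_{v_0\dots v_j}$ is transitive on $\Ga^-(v_0)\times\Ga^+(v_j)$. In particular, a $G$-arc-transitive digraph with a $2$-arc $(u,v,w)$ is $(G,2)$-arc-transitive if and only if $G_v=G_{uv}G_{vw}$.
\end{lemma}

\begin{lemma}\label{lm:normalizer}
Let $\Ga$ be $G$-arc-transitive with an arc $(v,w)$. The reachability relation is universal if and only if $G=\langle G_v,G_w\rangle$. If it is universal, and $X\leq G_{vw}$ is normalized by a subgroup of $G_v$ transitive on $\Ga^+(v)$ and by a subgroup of $G_w$ transitive on $\Ga^-(w)$, then $X=1$.
\end{lemma}

\begin{proof}
Let $M$ be generated by two such transitive subgroups. The $M$-orbit of $(v,w)$ lies in one reachability class, and is closed under passing to an arc with the same tail or head. Hence it is the whole class. Taking $M=\langle G_v,G_w\rangle$ gives the first statement. In the second, $M$ is arc-transitive and normalizes $X$, so $X$ fixes every arc.
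\end{proof}

If $\Ga$ is $G$-vertex-primitive of valency at least $2$, then $G_v$ and $G_w$ are distinct maximal subgroups, so the reachability relation is universal. Thus Corollary~\ref{co:primitive} follows from Theorem~\ref{th:class}.

\subsection{Simple groups}

\begin{lemma}\label{lm:prime}
There is a prime $r\geq5$ that divides $|T|$ but not $|\Out(T)|$, such that the Sylow $r$-subgroups of $T$ are cyclic.
\end{lemma}

\begin{proof}
For alternating groups, sporadic groups and the Tits group, take the largest prime divisor of $|T|$. For $\PSL_2(p)$ with $p$ prime, take $r=p$. Otherwise $T$ is of Lie type over $\bbF_q$ with $q=p^f$. Let $e$ be largest such that the cyclotomic polynomial $\Phi_e$ divides the order polynomial of $T$. Then $\Phi_e$ divides it exactly once, and $ef\geq3$. If $p^{ef}\neq64$, take a primitive prime divisor $r$ of $p^{ef}-1$, which exists by Zsigmondy's theorem. A Sylow $r$-subgroup lies in a cyclic torus. Moreover $r>ef$, and $r\nmid q^2-1$ if $e\geq3$, so $r\geq5$ and $r\nmid|\Out(T)|$. If $p^{ef}=64$, then $T$ is $\PSL_2(8)$, $\PSL_3(4)$, $\PSL_6(2)$, $\PSU_4(2)$, $\Sp_6(2)$ or $\POm_8^+(2)$, and the largest prime divisor of $|T|$ works.
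\end{proof}

The next lemma is a variant of the result of Guralnick and Navarro~\cite{GN} that a coset of a nonsolvable normal subgroup never lies in a single conjugacy class.

\begin{lemma}\label{lm:coset}
For each $\theta\in\Aut(T)$, some element of $\theta T$ is conjugate in $\Aut(T)$ to neither $\theta$ nor $\theta^{-1}$.
\end{lemma}

\begin{proof}
If $T$ is sporadic or the Tits group, every coset of $T$ in $\Aut(T)$ contains elements of different orders~\cite{Atlas}. Otherwise, regard $\A_6$ as $\PSL_2(9)$, and let $\Delta$ be the set of points of the natural action, or the set of Borel subgroups, according as $T$ is alternating or of Lie type. Then $\Aut(T)$ acts on $\Delta$, the group $T$ is transitive, and there is an $\Aut(T)$-invariant $T$-orbit of pairs of distinct points: all such pairs, or the opposite pairs, respectively.

Suppose the lemma fails. Then all elements of $\theta T$ fix the same number $c$ of points. In any action of $\Aut(T)$, the average number of fixed points over $\theta T$ equals the number of $\theta$-invariant $T$-orbits. The actions on $\Delta$ and $\Delta\times\Delta$ give $c=1$ and $c^2\geq2$, a contradiction.
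\end{proof}

\begin{lemma}[Guralnick~\cite{Guralnick}]\label{lm:Guralnick}
Suppose that $T$ has a subgroup of index $p^a>1$, with $p$ prime. Then $(T,p^a)$ is $(\A_{p^a},p^a)$, $(\PSL_e(q),(q^e-1)/(q-1))$, $(\PSL_2(11),11)$, $(\M_{11},11)$, $(\M_{23},23)$ or $(\PSU_4(2),27)$.
\end{lemma}

\subsection{Primitive groups}

A \emph{strip of length $\ell$} in $T^k$ is a full diagonal subgroup of the product of $\ell$ of the simple factors. Strips in a product are always understood to involve disjoint sets of factors. Let $L$ be a primitive group with point stabilizer $Y$. By the O'Nan--Scott theorem~\cite{LPS1988}, one of the following holds.
\begin{enumerate}[\rm (i)]
\item (\emph{Affine type.}) $L=V{:}Y$, where $V=\bbF_p^n$ and $Y\leq\GL_n(p)$ is irreducible.
\item (\emph{Holomorph type.}) $L$ has two minimal normal subgroups $N_1\cong N_2\cong T^k$. Both are regular, and each is the centralizer of the other. The group $Y\cap(N_1\times N_2)$ is the graph of an isomorphism $N_1\to N_2$. It is the unique minimal normal subgroup of $Y$.
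\item $L$ has a unique minimal normal subgroup $N=T_1\times\dots\times T_k\cong T^k$. The group $Y\cap N$ is trivial, or a product of $k/\ell$ strips of length $\ell\geq2$, or a product $R_1\times\dots\times R_k$ with $1<R_i<T_i$. In the last case $L$ acts in product action on $\prod_i[T_i:R_i]$, and the group induced by $\Nor_L(T_1)$ on $[T_1:R_1]$ is the almost simple group $\Nor_L(T_1)/\Cen_L(T_1)$, acting primitively.
\end{enumerate}
In (ii) and (iii), the group $L/\Soc(L)\cong Y/(Y\cap\Soc(L))$ embeds in $\Out(T)\wr\Sy_k$.

\begin{lemma}\label{lm:stabilizer}
With this notation, the following hold.
\begin{enumerate}[\rm (a)]
\item In case {\rm(i)}, $Y$ has fewer than $n$ composition factors of order $p$.
\item In case {\rm(ii)}, $Y$ has fewer than $2k$ composition factors isomorphic to $T$. In case {\rm(iii)}, it has fewer than $k$.
\item If the degree of $L$ is a power of a prime $p$, then $\bO_p(Y)=1$.
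\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) is a consequence of the main theorem of~\cite{GGLV2017}. For~(b), since $\Out(T)$ is solvable and $4$ divides $|T|$, a subgroup of $\Out(T)\wr\Sy_k$ has at most $(k-1)/2$ composition factors isomorphic to $T$. The group $Y\cap\Soc(L)$ has $k$ of them in case~(ii), and at most $k/2$ in case~(iii). For~(c), let $U$ be a Sylow $p$-subgroup of $L$ containing $\bO_p(Y)$. As $L=YU$, every conjugate of $\bO_p(Y)$ lies in $U$, and so $\bO_p(Y)\leq\bO_p(L)$. The latter group is trivial or regular.
\end{proof}

\begin{lemma}\label{lm:product}
Suppose that $X$ acts transitively on $\Theta_1\times\dots\times\Theta_k$ in product action, permuting the coordinates transitively. Then the stabilizer of the first coordinate is transitive on $\Theta_1$.
\end{lemma}

\begin{proof}
An orbit of this stabilizer on $\Theta_1$ has a well-defined image under $X$ in each $\Theta_i$. The product of these images is $X$-invariant.
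\end{proof}

\subsection{Group factorizations}

\begin{lemma}\label{lm:BP}
Let $L=XX'$ be an almost simple group with socle $T$, where $X$ and $X'$ are core-free maximal subgroups of the same order. Then $T$ is a simple group $S$ of Table~$\ref{tb:main}$, and $|L:X|=m$. The last term of the derived series of $X\cap T$ is $S_0$, and it is transitive on $[L:X']$ with point stabilizer $S_1$.
\end{lemma}

\begin{proof}
As $|L|$ divides $|X|^2$, every prime divisor of $|T|$ divides both $|X|$ and $|X'|$. Baddeley and Praeger~\cite[Theorem~1.1 and Table~I]{BP} list all such factorizations. In the entries with $|X\cap T|=|X'\cap T|$, these two groups are non-conjugate copies of $\A_5$ in $\A_6$, of $\M_{11}$ in $\M_{12}$, of $\Sp_2(q^2).2$ in $\Sp_4(q)$, or of $\Omega_7(q)$ in $\POm_8^+(q)$. For the intersections, see~\cite{LPS1990}. In the symplectic case we may take $[L:X']$ to be the set of quadratic forms of minus type, on which $\Sp_2(q^2)$ is transitive with stabilizer $\mathrm{O}_2^-(q^2)\cong\D_{2(q^2+1)}$.
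\end{proof}

The next two lemmas show that certain factorizations do not exist.

\begin{lemma}\label{lm:strips}
Let $X$ act on sets $\Omega$ and $\Omega'$. Suppose that $X$ has a normal subgroup $N\cong T^{2k}$ that is transitive on each of them, with every point stabilizer a product of $k$ strips of length $2$. Then $X$ is not transitive on $\Omega\times\Omega'$.
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)\in\Omega\times\Omega'$. Each of $N_\alpha$ and $N_\beta$ defines a perfect matching on the simple factors of $N$, with an isomorphism between the two factors of each matched pair. The union of the two matchings is a disjoint union of cycles, possibly of length $2$. Composing the isomorphisms around a cycle gives an element $\theta$ of $\Aut(T)$, well defined up to conjugacy and inversion. The multiset of these classes, one for each cycle, depends only on the $X$-orbit of $(\alpha,\beta)$.

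Replace $\alpha$ by $\alpha^x$, where $x$ runs over one simple factor of $N$. Then the element $\theta$ of the cycle through that factor runs over a coset of $T$, and the other cycles are unaffected. By Lemma~\ref{lm:coset}, the multiset changes for some $x$.
\end{proof}

For a row of Table~\ref{tb:main}, call an action of $J\cong S_0^k$ \emph{standard} if it is transitive and a point stabilizer is a direct product of $k$ copies of $S_1$, one in each simple factor. Since $S_1$ is maximal in $S_0$, such a stabilizer is self-normalizing. Hence only the identity permutation centralizes a standard action.

\begin{lemma}\label{lm:standard}
Let $X$ act on sets $\Omega$ and $\Omega'$. Suppose that $X$ has a normal subgroup $J\cong S_0^k$ whose actions on both sets are standard. Then $X$ is not transitive on $\Omega\times\Omega'$.
\end{lemma}

\begin{proof}
Suppose that it is. In the first four rows of Table~\ref{tb:main}, all subgroups of $S_0$ isomorphic to $S_1$ are conjugate. So $J_\alpha=J_\beta$ for some $(\alpha,\beta)\in\Omega\times\Omega'$, and $J$ has an orbit of length $m^k$ on $\Omega\times\Omega'$. Then all its orbits have this length, and $J_\alpha$ fixes $\Omega'$ pointwise, which is absurd.

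In the last row, $\Cen_X(J)$ acts trivially on both sets, so $m^{2k}$ divides $|\Aut(S_0)|^k\,k!$. Let $q=p^f$, and let $r$ be a primitive prime divisor of $p^{4f}-1$. Then $|\Aut(S_0)|_r=m_r>1$. Hence $r^k$ divides $k!$, a contradiction.
\end{proof}

\section{Strategy of the proof}

We work under the following hypothesis until the end of Section~\ref{sec:distinct}.

\begin{hypothesis}\label{hy:1}
Let $\Ga$, $G$ and $d$ be as in Theorem~\ref{th:class}, and let $(u,v,w)$ be a $2$-arc. Put $L^{\pm}=G_v/K_v^{\pm}$, a primitive group of degree $d$, and let $Y^{\pm}$ be a point stabilizer in $L^{\pm}$. Put
\[
E=G_{vw},\qquad P=K_v^+,\qquad Q=K_w^-,\qquad D=P\cap Q.
\]
Then $P$ and $Q$ are normal in $E$, with $E/P\cong Y^+$ and $E/Q\cong Y^-$.
\end{hypothesis}

Reversing all arcs preserves the hypothesis, and interchanges the roles of $(v,P,+)$ and $(w,Q,-)$. By primitivity, a normal subgroup of $G_v$ is either trivial or transitive on $\Ga^+(v)$, and likewise on $\Ga^-(v)$.

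We first show that $D$ is trivial unless both $Y^+$ and $Y^-$ have nontrivial normal $r$-subgroups for some prime $r$. The proof of Theorem~\ref{th:class} then splits in two. If $K_v^+=K_v^-$, then one group has two faithful primitive actions whose product is transitive, and we classify such groups in Section~\ref{sec:equal}. If $K_v^+\neq K_v^-$, then a minimal normal subgroup of a local action reappears among the composition factors of its own point stabilizer. This forces holomorph type, as we show in Section~\ref{sec:distinct}.

\subsection{Two lemmas}

\begin{lemma}\label{lm:Op}
Suppose that Hypothesis~$\ref{hy:1}$ holds.
\begin{enumerate}[\rm (a)]
\item If $d$ is a power of a prime $p$, then $\bO_p(P)=\bO_p(Q)=1$.
\item If $\Fit(G_v)\nleq P$, then $\Cen_{G_v}(P)$ is transitive on $\Ga^+(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), Lemma~\ref{lm:stabilizer}(c) gives $\bO_p(E)\leq P\cap Q$. So $\bO_p(P)=\bO_p(E)=\bO_p(Q)$ is normal in both $G_v$ and $G_w$, and is trivial by Lemma~\ref{lm:normalizer}.

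For~(b), it suffices to show that $\Cen_{G_v}(P)\nleq P$. This is clear if some component of $G_v$ is not contained in $P$. Otherwise $\bO_p(G_v)\nleq P$ for some prime $p$, so $d$ is a power of $p$. Then $[\bO_p(G_v),P]\leq\bO_p(P)=1$ by~(a).
\end{proof}

\begin{lemma}\label{lm:components}
Suppose that Hypothesis~$\ref{hy:1}$ holds and $\Fit(G_w)\leq Q$. Then every component of $G_w$ is a component of $E$, and those contained in $P$ are precisely the components of $P$.
\end{lemma}

\begin{proof}
The components of $G_w$ are components of $Q$, hence of $E$. Those contained in $P$ are therefore components of $P$. Conversely, let $C$ be a component of $P$, and hence of $E$. If $C\nleq Q$, then $C$ centralizes $Q$, so $C\leq\Cen_{G_w}(\Fit(G_w))\leq Q$, a contradiction. Thus $C$ is a component of $Q$, and hence of $G_w$.
\end{proof}

\subsection{The kernel at an arc}

The following is a theorem of Thompson--Wielandt type, and the commutator argument in its proof is the classical one; compare~\cite{vanBon}. The isomorphism $G_v\cong G_w$ allows us to remove the asymmetric alternative present in the general theorem.

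\begin{proposition}\label{pr:TW}
Under Hypothesis~$\ref{hy:1}$, one of the following holds:
\begin{enumerate}[\rm (a)]
\item $\Fit(G_v)$ is transitive on both $\Ga^+(v)$ and $\Ga^-(v)$, and $D=1$;
\item for some prime $r$, the group $D$ is an $r$-group, $\bO_r(Y^+)\neq1$ and $\bO_r(Y^-)\neq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
First suppose that $\Fit(G_v)$ is transitive on both sets. By Lemma~\ref{lm:Op}(b) and its reverse, $\Cen_{G_v}(P)$ is transitive on $\Ga^+(v)$ and $\Cen_{G_w}(Q)$ is transitive on $\Ga^-(w)$. Both centralize $D$, so $D=1$ by Lemma~\ref{lm:normalizer}.

Next suppose that $\Fit(G_v)$ is trivial on both sets, so that $\Fit(G_v)\leq P$ and $\Fit(G_w)\leq Q$. By Lemma~\ref{lm:components} and its reverse, $G_v$ and $G_w$ have the same components, and so they have none by Lemma~\ref{lm:normalizer}. Choose a prime $r$ with $\bO_r(G_v)\neq1$. The groups $\bO_r(G_v)=\bO_r(P)$ and $\bO_r(G_w)=\bO_r(Q)$ are normal in $E$ and have the same order. If $\bO_r(Q)\leq P$, then $\bO_r(Q)=\bO_r(P)$, contrary to Lemma~\ref{lm:normalizer}. Hence $\bO_r(Q)\nleq P$ and $\bO_r(Y^+)\neq1$. Moreover,
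\[
[P,\bO_r(Q)]\leq P\cap\bO_r(Q)\leq\bO_r(P).
\]
So the normal subgroup $\Cen_{G_v}(P/\bO_r(P))$ of $G_v$ contains $\bO_r(Q)$, and is transitive on $\Ga^+(v)$. It normalizes $D\,\bO_r(P)$, and hence normalizes $\bO^r(D\,\bO_r(P))=\bO^r(D)$. By symmetry, $\bO_r(Y^-)\neq1$, and $\bO^r(D)$ is normalized by a subgroup of $G_w$ transitive on $\Ga^-(w)$. Lemma~\ref{lm:normalizer} gives $\bO^r(D)=1$, as in~(b).

Finally, suppose that $\Fit(G_v)$ is transitive on exactly one of the sets. By symmetry we may assume that $\Fit(G_v)\nleq P$ and $\Fit(G_w)\leq Q$. If $\bO_p(G_v)\nleq P$ for some prime $p$, then $d$ is a power of $p$ and $1\neq\bO_p(G_w)\leq\bO_p(Q)$, contrary to Lemma~\ref{lm:Op}(a). Thus some component of $G_v$ is not in $P$, and $L^+$ has a nonabelian minimal normal subgroup $T^k$. The components of $G_v$ not in $P$ map to distinct simple factors of $\Soc(L^+)$, so their number $j$ is $k$ or $2k$.

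By Lemma~\ref{lm:components} and the isomorphism $G_v\cong G_w$, exactly $j$ components of $G_w$ are not in $P$, and each has central quotient $T$. They centralize $P$ and map to $j$ distinct components of $E/P\cong Y^+$. By Lemma~\ref{lm:stabilizer}(b), $L^+$ is of holomorph type, $j=k$, and these images generate $\Soc(Y^+)$. Hence the image of $C=\Cen_{G_v}(P)$ in $L^+$ contains the normal closure of $\Soc(Y^+)$, which is $\Soc(L^+)\cong T^{2k}$. Since $C\cap P$ is central in $C$, it follows that $C$, and therefore $G_v$, has $2k$ components not in $P$. This contradicts $j=k$.
\end{proof}

\section{Equal kernels}\label{sec:equal}

\subsection{Groups with two primitive actions}

\begin{proposition}\label{pr:two}
Let $L$ act faithfully and primitively on sets $\Omega$ and $\Omega'$ of the same size $d>1$, and suppose that $L$ is transitive on $\Omega\times\Omega'$. Then, for some row of Table~$\ref{tb:main}$ and some $k\geq1$, we have $d=m^k$, and $\Soc(L)\cong\Soc(S)^k$ is a minimal normal subgroup of $L$. The stabilizer $Y$ of a point of either set has a minimal normal subgroup $J\cong S_0^k$ whose action on the other set is standard, and $\Cen_Y(J)=1$.
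\end{proposition}

\begin{proof}
The last assertion follows from the one before it, since only the identity centralizes a standard action. By symmetry we may take $Y=L_\alpha$ with $\alpha\in\Omega$. Then $Y$ is transitive on $\Omega'$. By Lemma~\ref{lm:strips}, $L$ is not of holomorph type.

\smallskip
\underline{$\Soc(L)$ is nonabelian}. Write $N=\Soc(L)\cong T^k$, and let $t$ be the number of $N$-orbits on $\Omega\times\Omega'$. They have equal length, and $t$ divides $|L/N|$. So, with $r$ as in Lemma~\ref{lm:prime}, for all $(\alpha,\beta)\in\Omega\times\Omega'$ we have
\begin{equation}\label{eq:t}
t=\frac{d^2\,|N_\alpha\cap N_\beta|}{|N|}\qquad\text{and}\qquad t_r\leq r^{(k-1)/4}.
\end{equation}

Suppose that one of the stabilizers, say $N_\alpha$, is trivial or a product of strips. If it is trivial or the strips have length at least $3$, then $d\geq|T|^{2k/3}$ is a power of $|T|$. Thus $t_r\geq r^{k/3}$, contrary to~\eqref{eq:t}. So the strips have length $2$, and $t=|N_\alpha\cap N_\beta|$. As $|N_\beta|=|N_\alpha|$, Lemma~\ref{lm:strips} shows that $N_\beta=R_1\times\dots\times R_k$ with $|R_i|^2=|T|$. In particular $r$ divides $|R_i|$. All subgroups of order $r$ in $T$ are conjugate. Hence we can move $\alpha$ by an element of $N$ so that each strip of $N_\alpha$ contains a subgroup of order $r$ lying in $N_\beta$. Then $t_r\geq r^{k/2}$, again contrary to~\eqref{eq:t}.

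Therefore $N_\alpha=\prod_iR_i$ and $N_\beta=\prod_iR_i'$, with $1<R_i,R_i'<T_i$ and $|R_i|=|R_i'|$. Apply Lemma~\ref{lm:product} to
\[
\Omega\times\Omega'=\prod_{i=1}^k\big([T_i:R_i]\times[T_i:R_i']\big).
\]
It shows that $\Nor_L(T_1)/\Cen_L(T_1)$ is the product of two core-free maximal subgroups of the same order, which meet $T_1$ in $R_1$ and $R_1'$. Now Lemma~\ref{lm:BP} gives the result, with $J$ the last term of the derived series of $N_\alpha$. This is a minimal normal subgroup of $Y$, since $Y$ permutes $T_1,\dots,T_k$ transitively.

\smallskip
\underline{$\Soc(L)$ is abelian}. (A related classification, for solvable point stabilizers in the action of $Y$, is in~\cite{Byott}.) Write $\Soc(L)=V$, a vector space over $\bbF_p$. Then $\Omega'$ is an affine space over $V$. The group $Y$ acts on it transitively by affine maps, and acts faithfully and irreducibly on $V$. We use the following observation.
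\begin{itemize}
\item[$(*)$] If two commuting groups $M_1$ and $M_2$ act on an affine space over $W$, and $M_1$ fixes no point, then $M_2$ has a trivial composition factor on $W$.
\end{itemize}
Indeed, the action of $M_1$ defines a nonzero class in $H^1(M_1,W)$ fixed by $M_2$, and this $M_2$-module is a section of a direct sum of copies of $W$.

Let $J$ be a minimal normal subgroup of $Y$. Then $\Cen_V(J)=0$. So $J$ fixes at most one point of $\Omega'$, and hence none, as $Y$ is transitive. Thus $J$ is neither a $p$-group nor a $p'$-group, and $J=T_1\times\dots\times T_k\cong T^k$.

By Clifford's theorem, $Y$ is transitive on the homogeneous components of $J$ on $V$. The space $\Omega'$ is the product of the corresponding affine quotients, so $J$ fixes no point in any of them. Let $W$ be a homogeneous component, and choose $T_i$ acting nontrivially on $W$. Then $\Cen_W(T_i)=0$. A fixed point of $T_i$ in the affine quotient would be unique, and hence fixed by $J$, so there is none. By~$(*)$ and homogeneity, each $T_j$ with $j\neq i$ is trivial on $W$. Being perfect, it is then trivial on the affine quotient too. Consequently $\Omega'=\Theta_1\times\dots\times\Theta_k$, where $\Theta_i$ is an affine space over $V_i=[V,T_i]$, and $T_i$ fixes no point of $\Theta_i$ and acts trivially on the other $\Theta_j$.

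Let $Y_1$ be the group induced on $\Theta_1$ by $\Nor_Y(T_1)$. It is transitive by Lemma~\ref{lm:product}, and irreducible on $V_1$. By~$(*)$ and Clifford's theorem, $\Cen_{Y_1}(T_1)$ is trivial on $V_1$, so it consists of translations. As $\Cen_{V_1}(T_1)=0$, it is trivial. Thus $Y_1$ is almost simple with socle $T$, and is faithful on $V_1$. The $T_1$-orbits on $\Theta_1$ have a common length $p^a>1$, and their number divides $|Y_1:T_1|$. Putting $n=\dim V_1$, we get
\begin{equation}\label{eq:n}
p^n\leq p^a\,|\Out(T)|_p.
\end{equation}

We go through Lemma~\ref{lm:Guralnick}. For its last four pairs, and for $\A_5$ and $\A_7$, inequality~\eqref{eq:n} gives $n\leq a$, and $T$ does not embed in $\GL_a(p)$. If $T=\A_8$ and $p=2$, then $n=4$ and $Y_1=\Sy_8$, which does not embed in $\GL_4(2)\cong\A_8$. If $T=\A_{p^a}$ with $p^a\geq9$, then $n\geq p^a-2>a+1$ by~\cite[Proposition~5.3.7]{KL}, contrary to~\eqref{eq:n}.

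So $T=\PSL_e(q)$ and $p^a=(q^e-1)/(q-1)$. Let $q$ be the $f$th power of a prime. The stabilizer of a projective point has a normal elementary abelian $p'$-subgroup of order $q^{e-1}$. It permutes the nontrivial characters of this subgroup transitively, except that there are two orbits of equal length if $e=2$ and $q$ is odd. Hence $n\geq q^{e-1}-1$, or $n\geq(q-1)/2$ in the exceptional case.
\begin{itemize}
\item If $e\geq3$, then~\eqref{eq:n} gives $2^{q^{e-1}-1}<2fq^e$, so $(e,q)=(3,2)$. But then $p=7$ and $n=1$, which is impossible.
\item If $e=2$ and $q$ is even, then $3^{q-1}\leq f(q+1)$, which is false for $q\geq4$.
\item If $e=2$ and $q$ is odd, then $p=2$, $q$ is a Mersenne prime, and $2^{(q-1)/2}\leq2(q+1)$. So $q=7$ and $n\leq4$.
\end{itemize}
The nontrivial irreducible modules of $\PSL_2(7)$ over $\bbF_2$ have dimension $3$ or $8$, and $V_1$ is a direct sum of such modules. Therefore $n=3$, and $T_1\cong\PSL_3(2)$ is transitive on the $8$ points of $\Theta_1$ with stabilizer $7{:}3$. This is the second row of Table~\ref{tb:main}.
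\end{proof}

\subsection{Application to digraphs}

\begin{lemma}\label{lm:equal}
Suppose that Hypothesis~$\ref{hy:1}$ holds and $K_v^+=K_v^-$. Then Theorem~$\ref{th:class}${\rm(a)} or {\rm(b)} holds.
\end{lemma}

\begin{proof}
Write $K_v=K_v^{\pm}$ and $L=G_v/K_v$. By Lemma~\ref{lm:criterion}, Proposition~\ref{pr:two} applies to the actions of $L$ on $\Ga^-(v)$ and $\Ga^+(v)$. In particular, $Y^{\pm}$ has a unique minimal normal subgroup, isomorphic to $S_0^k$. Thus Proposition~\ref{pr:TW}(a) holds.

Suppose that $K_v=1$. Then $E$ is a point stabilizer both in $G_v$ and in $G_w$, and $\Soc(E)\cong S_0^k$ has standard actions on $\Ga^-(v)$ and $\Ga^+(w)$. By Lemmas~\ref{lm:standard} and~\ref{lm:criterion}, $\Ga$ is not $(G,3)$-arc-transitive. This gives~(a).

Suppose that $K_v\neq1$. Since $D=1$, the group $K_v$ embeds in $E/K_w\cong Y^-$ as a nontrivial normal subgroup. So $J=\Fit(K_v)$ maps onto $\Soc(Y^-)$. Hence $J\cong S_0^k$, and its action on $\Ga^+(w)$ is standard. Now $J$ is trivial on $\Ga^-(v)$ and transitive on $\Ga^+(w)$, while $E$ is transitive on $\Ga^-(v)$. By Lemma~\ref{lm:criterion}, $\Ga$ is $(G,3)$-arc-transitive.

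By symmetry, the action of $J$ on $\Ga^-(u)$ is also standard. As $J$ is normal in $G_{uvw}$, Lemmas~\ref{lm:standard} and~\ref{lm:criterion} show that $\Ga$ is not $(G,4)$-arc-transitive.

Finally, $J=\Fit(G_v)\cap K_v$ is a product of simple components, so it is a direct factor of $\Fit(G_v)$. The image of $\Fit(G_v)$ in $L$ is nontrivial, so it is $\Soc(L)$. Hence $\Soc(G_v)=\Fit(G_v)\cong\Soc(L)\times J$. This gives~(b).
\end{proof}

\section{Distinct kernels}\label{sec:distinct}

The use of Lemma~\ref{lm:stabilizer}(a) in the next proof follows the approach of~\cite{GGLV2019} to pairs of quasiprimitive local actions.

\begin{lemma}\label{lm:holomorph}
Suppose that Hypothesis~$\ref{hy:1}$ holds and $K_v^+\nleq K_v^-$. Then $L^-$ is of holomorph type, $D=1$, and $K_v^+$ maps isomorphically onto a minimal normal subgroup of $L^-$.
\end{lemma}

\begin{proof}
The image of $P=K_v^+$ in $L^-$ contains a minimal normal subgroup $N_1$. Also $P/D$ is isomorphic to a normal subgroup of $E/Q\cong Y^-$.

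Suppose that $N_1$ is abelian, of order $d=p^n$. By Lemma~\ref{lm:stabilizer}(c) and Proposition~\ref{pr:TW}, $D$ is a $p'$-group. So $P/D$, and hence $Y^-$, has at least $n$ composition factors of order $p$. This contradicts Lemma~\ref{lm:stabilizer}(a).

Thus $N_1\cong T^k$. As $D$ is solvable, $Y^-$ has at least $k$ composition factors isomorphic to $T$. By Lemma~\ref{lm:stabilizer}(b), $L^-$ is of holomorph type, and $P$ has fewer than $2k$ such factors. So the image of $P$ in $L^-$ does not contain the other minimal normal subgroup $N_2$. It therefore centralizes $N_2$, and equals $N_1$.

Since $Y^-$ has no nontrivial solvable normal subgroup, Proposition~\ref{pr:TW} gives $D=1$. Hence $P\cap K_v^-$ is isomorphic to a normal subgroup of $Y^-$. If it were nontrivial, it would contain a normal subgroup $T^k$, and $P$ would have at least $2k$ composition factors isomorphic to $T$. So $P\cap K_v^-=1$.
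\end{proof}

\begin{lemma}\label{lm:distinct}
Suppose that Hypothesis~$\ref{hy:1}$ holds and $K_v^+\nleq K_v^-$. Then Theorem~$\ref{th:class}${\rm(c)} or {\rm(d)} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:holomorph}, $L^-$ has minimal normal subgroups $N_1\cong N_2\cong T^k$, where $N_1$ is the image of $K_v^+$. Also $d=|T|^k$ and $K_v^+\cap K_v^-=1$.

Suppose that $K_v^-=1$. Then $G_v\cong L^-$, and $|E|=|Y^-|$ divides $|T|^k|\Out(T)|^k\,k!$. Considering the prime $r$ of Lemma~\ref{lm:prime}, we see that $d^2$ does not divide $|E|$. So $\Ga$ is not $(G,3)$-arc-transitive, and~(c) holds.

Suppose that $K_v^-\neq1$. Then $K_v^-\nleq K_v^+$. By the reverse of Lemma~\ref{lm:holomorph}, $L^+$ is also of holomorph type. Let $N_1'$ and $N_2'$ be its minimal normal subgroups, where $N_1'\cong K_v^-$ is the image of $K_v^-$. The group $G_v$ is the fibre product of $L^-$ and $L^+$ over
\[
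G_v/(K_v^+K_v^-)\cong L^-/N_1\cong L^+/N_1'.
\]
The socle of this quotient is the isomorphic image of both $N_2$ and $N_2'$. Hence $N_1'\cong N_2'\cong T^k$ and $\Soc(G_v)\cong T^{3k}$.

It remains to show that $s=2$. As $D=1$, the group $P\times Q\cong T^{2k}$ is normal in $E$, and $Q$ maps isomorphically onto $\Soc(Y^+)$. So $Q$ is a minimal normal subgroup of $E$. Its image in $L^+$ is not contained in $N_1'$, so $Q\nleq K_v^+K_v^-$. Thus the image of $Q$ in $L^-$ is nontrivial, and hence isomorphic to $Q$. It centralizes $N_1$, so it equals $N_2$. Therefore $P\times Q$ acts on $\Ga^-(v)$ as $N_1\times N_2$, with point stabilizers that are products of $k$ strips of length $2$. By symmetry the same holds on $\Ga^+(w)$. By Lemmas~\ref{lm:strips} and~\ref{lm:criterion}, $\Ga$ is not $(G,3)$-arc-transitive, and~(d) holds.
\end{proof}

Lemmas~\ref{lm:equal} and~\ref{lm:distinct} prove the classification in Theorem~\ref{th:class}, and hence the bound in Theorem~\ref{th:main}.

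\section{Examples}

\subsection{Proof of Theorem~\ref{th:exist}}

We cut and rejoin permutation representations, as in the method of coset diagrams. Choosing a prime degree to force primitivity is a device also used by Wilton~\cite{Wilton} for free groups.

Put $d=|H:B|$. If $d=2$, then $Y=A\neq1$ violates~\eqref{eq:faithful}, so $d\geq3$. Since $|H|$ divides $|B|^2$, the order of $B$ is even. Let
\[
\Lambda=\langle H,t\mid a^t=\varphi(a)\text{ for }a\in A\rangle\quad\text{and}\quad X=\langle H,H^t\rangle\cong H*_BH^t.
\]
These are infinite groups; for the facts about them used below, see~\cite{Serre}.

\smallskip
\underline{Step 1: a finite quotient}. Each nontrivial $b\in B$ has infinitely many $X$-conjugates. Otherwise they generate a finite normal subgroup of $X$. This subgroup acts trivially on the tree of the amalgam, so it lies in $B$ and is normal in both $H$ and $H^t$, contrary to~\eqref{eq:faithful}.

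The group $\Lambda$ is virtually free, and so residually finite. It therefore has a finite quotient $\oL$ into which $H\cup H^t$ injects, such that each nontrivial $b\in B$ has more than $|B|^2$ conjugates under the image $\oX$ of $X$. In particular, $H\cap H^t=B$ in $\oL$, and $|\oX|\geq3|H|$.

For a large even integer $N$, let $\Omega$ be the disjoint union of a fixed point $\infty$, of $|B|$ copies of $[\oL:B]$, and of $N$ copies of the regular $\oL$-set. Then $n=|\Omega|=1+(N+1)|\oL|$, and $\Lambda$ acts on $\Omega$ by even permutations.

By Dirichlet's theorem, the primes $n\equiv1+|\oL|\pmod{2|\oL|}$ have a divergent sum of reciprocals. The primes of the form $(q^e-1)/(q-1)$ have a convergent one, since those with $e=2$ are Fermat primes. So there are infinitely many choices of $N$ for which $n>23$ is a prime not of this form. Fix one that is sufficiently large.

\smallskip
\underline{Step 2: a graph}. Form the bipartite multigraph whose vertices are the $H$-orbits and the $H^t$-orbits on $\Omega$, and whose edges are the $B$-orbits, each joining the two orbits that contain it. Its connected components correspond to the $X$-orbits. Call an edge \emph{regular} if $B$ is regular on it.

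Every component other than that of $\infty$ has a regular edge. Indeed, the corresponding orbit is $[\oX:F]$ with $|F|\leq|B|$. The number of $x\in\oX$ with $F^x\cap B\neq1$ is at most $|B|^2\max_{b\neq1}|\Cen_{\oX}(b)|$, which is less than $|\oX|$.

Call a component \emph{free} if it comes from one of the $N$ regular sets. A free component is $d$-valent and edge-transitive, so it has no bridge. In a copy of $[\oL:B]$, the point $B$ is fixed by $B$ and so forms an edge. Its component is the quotient of a free component by $B$, and this edge has just one preimage. Hence it is not a bridge.

\smallskip
\underline{Step 3: joining the components}. Let $c$ be a permutation of $\Omega$ centralizing $B$. Then $tc$ still induces $\varphi$ on $A$. Replacing $t$ by $tc$ changes the graph by permuting the $H^t$-ends of the edges according to $c$. In particular, we may exchange the $H^t$-ends of any two regular edges, using a product of $|B|$ transpositions, which is even. If the two edges lie in different components and one of them is not a bridge, this merges the two components.

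First apply the $3$-cycle $(\infty,x_1,x_2)$, where $x_1$ and $x_2$ are the points $B$ in two copies of $[\oL:B]$. As the edges $x_1$ and $x_2$ are not bridges, this merges three components. Now every component has a regular edge.

Next merge the $\kappa=N|\oL:\oX|$ free components by $\kappa-1$ exchanges. This is possible because a $d$-valent graph always has an edge that is not a bridge. The result is a connected $d$-valent graph, in which at least a third of the edges lie outside a given spanning tree. The number $\kappa_0$ of other components is independent of $N$. For large $N$ we can therefore attach each of them by an exchange with a separate edge outside the spanning tree.

We obtain an even permutation $g=tc$ inducing $\varphi$ on $A$, such that $G=\langle H,H^g\rangle$ is transitive on $\Omega$. Within the $N$ regular sets, $c$ moves at most $2\kappa+\kappa_0$ edges, while $H^t$ has at least $3\kappa$ orbits. So for large $N$, the permutation $c$ fixes one of these orbits pointwise. Suppose that $h=y^c$ with $h\in H$ and $y\in H^t$. Then $h$ and $y$ agree on that orbit, so $h=y$ in $\oL$. Thus $H\cap H^g=B$.

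\smallskip
\underline{Step 4: the digraph}. The group $G\leq\A_n$ is transitive of prime degree, and $B\neq1$ fixes at least two points. So $G\nleq\AGL_1(n)$, and $G$ is almost simple by Burnside's theorem. Lemma~\ref{lm:Guralnick} and the choice of $n$ give $G=\A_n$. In particular, $g\in G$.

Define $\Ga$ on $[G:H]$ by $Hx\to Hy$ if $yx^{-1}\in HgH$, and take $(u,v,w)=(Hg^{-1},H,Hg)$. Then $G_{vw}=B$ and $G_{uv}=A$. Since $H=AB$, the proper subgroups $A$ and $B$ are not conjugate in $H$. So $\Ga^+(v)\neq\Ga^-(v)$, and $\to$ is antisymmetric. By Lemmas~\ref{lm:criterion} and~\ref{lm:normalizer}, $\Ga$ is $(G,2)$-arc-transitive with universal reachability relation. \qed

\subsection{Locally primitive examples}

In each example below, $A$ and $B$ are maximal in $H=AB$. Moreover, $\varphi$ maps the core of $A$ in $H$ to a subgroup meeting the core of $B$ trivially, which implies~\eqref{eq:faithful}. Each group $S$ in Table~\ref{tb:main} is a product $R_1R_2$ of two core-free maximal subgroups isomorphic to the same group $R$. Fix isomorphisms $\varphi_i\colon R\to R_i$.
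\begin{enumerate}[\rm (a)]
\item Take $H=S$, $A=R_1$, $B=R_2$ and $\varphi=\varphi_2\circ\varphi_1^{-1}$.
\item Take $H=S\times R$, $A=R_1\times R$, $B=R_2\times R$ and $\varphi(\varphi_1(x),y)=(\varphi_2(y),x)$.
\item Let $M{:}O$ be a primitive group with a nonabelian regular socle $M$ and point stabilizer $O$, that is, one of twisted wreath type. Take $H=(M\times M){:}O$, $A=\{(x,x)\mid x\in M\}{:}O$ and $B=(M\times1){:}O$, with $\varphi$ the natural isomorphism.
\item Take $H=T^3$, $A=\{(x,x,y)\}$, $B=\{(x,y,y)\}$ and $\varphi(x,x,y)=(x,y,y)$.
\end{enumerate}
In (a), (b) and (d), the stated properties persist when $H$, $A$ and $B$ are replaced by their wreath products with $\Sy_k$. Theorem~\ref{th:exist} now gives infinitely many $G$-locally primitive digraphs for each example. The kernels $K_v^-$ and $K_v^+$ are the cores of $A$ and $B$, so these digraphs fall under the case of Theorem~\ref{th:class} with the same label. This completes the proof of Theorem~\ref{th:class}. The digraphs from~(b) are $3$-arc-transitive, as required for Theorem~\ref{th:main}.

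\subsection{Locally imprimitive examples}

It remains to prove the last assertion of Theorem~\ref{th:main}. Fix $s\geq2$. Let $U=\bbF_2^s$ act on $\Sigma=U\times\{1,\dots,s\}$ by translating the first coordinate, and call its orbits \emph{layers}. For $\Delta\subseteq\Sigma$, let $V_\Delta$ be the group of functions $\Sigma\to\bbF_2$ supported on $\Delta$. Put $H=V_\Sigma{:}U$, and
\begin{align*}
U_A&=\{x\in U\mid x_s=0\},&Z&=\{(x,s)\mid x_s=1\},\\
U_B&=\{x\in U\mid x_1=0\},&Z'&=\{(x,1)\mid x_1=0\}.
\end{align*}
Let $\sigma\colon U_A\to U_B$ be the right shift. Define a bijection $\tau\colon\Sigma\setminus Z\to\Sigma\setminus Z'$ by
\[
\tau(x,j)=\begin{cases}((1,x_1,\dots,x_{s-1}),\,j)&\text{if }x_s=0,\\((0,x_1,\dots,x_{s-1}),\,j+1)&\text{if }x_s=1.\end{cases}
\]
Then $\tau$ is equivariant with respect to $\sigma$. So the pair $(\tau,\sigma)$ defines an isomorphism $\varphi$ from $A=V_{\Sigma\setminus Z}{:}U_A$ to $B=V_{\Sigma\setminus Z'}{:}U_B$. Both subgroups have index $d=2^{|Z|+1}$ in $H$.

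Since $\tau$ raises the layer by at most one, the sets $\tau^{-i}(Z)$ with $0\leq i\leq s-2$ avoid $Z'$. Hence the sets $\tau^{-i}(Z)$ with $0\leq i\leq s-1$ are disjoint and have size $|Z|$. It follows that the domain of the partial map $\varphi^j$ has index $d^j$ in $H$ for $1\leq j\leq s$. The case $j=2$ gives $|H:A\cap B|=d^2$, so $H=AB$.

To check~\eqref{eq:faithful}, suppose that $Y\leq A$ and $\varphi(Y)$ are normal in $H$. Let $\Delta$ be the union of the supports of the elements of $Y\cap V_\Sigma$. Then $\Delta$ and $\tau(\Delta)$ are both unions of layers. If $\Delta\neq\emptyset$ and $j$ is its highest layer, then $j<s$, and $\tau(\Delta)$ contains exactly half of layer $j+1$, a contradiction. So $Y\cap V_\Sigma=1$. Then $Y\leq\Cen_H(V_\Sigma)=V_\Sigma$, whence $Y=1$.

Let $\Ga$ be a digraph given by Theorem~\ref{th:exist}, and let $g$ be the element inducing $\varphi$. The stabilizer in $G$ of the $s$-arc $(v^{g^{-s}},\dots,v^{g^{-1}},v)$ is the domain of $\varphi^s$, which has index $d^s$ in $G_v$. Thus $\Ga$ is $s$-arc-transitive with universal reachability relation. This completes the proof of Theorem~\ref{th:main}.

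\begin{thebibliography}{99}

\bibitem{BP} R.~W. Baddeley and C.~E. Praeger, On classifying all full factorisations and multiple-factorisations of the finite almost simple groups, \emph{J. Algebra} 204 (1998), 129--187.

\bibitem{vanBon} J. van Bon, Thompson--Wielandt-like theorems revisited, \emph{Bull. London Math. Soc.} 35 (2003), 30--36.

\bibitem{Byott} N.~P. Byott, On insoluble transitive subgroups in the holomorph of a finite soluble group, \emph{J. Algebra} 638 (2024), 1--31.

\bibitem{CPW} P.~J. Cameron, C.~E. Praeger and N.~C. Wormald, Infinite highly arc transitive digraphs and universal covering digraphs, \emph{Combinatorica} 13 (1993), 377--396.

\bibitem{CCGLPX} J. Chen, L. Chen, M. Giudici, J.~J. Li, C.~E. Praeger and B. Xia, Bounding $s$ for vertex-primitive $s$-arc-transitive digraphs of alternating and symmetric groups, arXiv:2111.06579.

\bibitem{CGP} L. Chen, M. Giudici and C.~E. Praeger, Vertex-primitive $s$-arc-transitive digraphs of symplectic groups, \emph{J. Algebra} 667 (2025), 425--479.

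\bibitem{CY} L. Chen and F.-G. Yin, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, II, arXiv:2607.14603.

\bibitem{CLP} M. Conder, P. Lorimer and C. Praeger, Constructions for arc-transitive digraphs, \emph{J. Austral. Math. Soc. Ser. A} 59 (1995), 61--80.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{DMS} M. DeVos, B. Mohar and R. \v{S}\'amal, Highly arc-transitive digraphs -- structure and counterexamples, \emph{Combinatorica} 35 (2015), 553--571.

\bibitem{GGLV2017} M. Giudici, S.~P. Glasby, C.~H. Li and G. Verret, The number of composition factors of order $p$ in completely reducible groups of characteristic $p$, \emph{J. Algebra} 490 (2017), 241--255.

\bibitem{GGLV2019} M. Giudici, S.~P. Glasby, C.~H. Li and G. Verret, Arc-transitive digraphs with quasiprimitive local actions, \emph{J. Pure Appl. Algebra} 223 (2019), 1217--1226.

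\bibitem{GLX2017} M. Giudici, C.~H. Li and B. Xia, An infinite family of vertex-primitive $2$-arc-transitive digraphs, \emph{J. Combin. Theory Ser. B} 127 (2017), 1--13.

\bibitem{GLX2019} M. Giudici, C.~H. Li and B. Xia, Vertex-primitive $s$-arc-transitive digraphs of linear groups, \emph{J. Pure Appl. Algebra} 223 (2019), 5455--5483.

\bibitem{GX} M. Giudici and B. Xia, Vertex-quasiprimitive $2$-arc-transitive digraphs, \emph{Ars Math. Contemp.} 14 (2018), 67--82.

\bibitem{GM} R. Gray and R.~G. M\"oller, Locally-finite connected-homogeneous digraphs, \emph{Discrete Math.} 311 (2011), 1497--1517.

\bibitem{Guralnick} R.~M. Guralnick, Subgroups of prime power index in a simple group, \emph{J. Algebra} 81 (1983), 304--311.

\bibitem{GN} R.~M. Guralnick and G. Navarro, Squaring a conjugacy class and cosets of normal subgroups, \emph{Proc. Amer. Math. Soc.} 144 (2016), 1939--1945.

\bibitem{Isaacs} I.~M. Isaacs, \emph{Finite group theory}, Amer. Math. Soc., Providence, 2008.

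\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{LPS1988} M.~W. Liebeck, C.~E. Praeger and J. Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \emph{J. Austral. Math. Soc. Ser. A} 44 (1988), 389--396.

\bibitem{LPS1990} M.~W. Liebeck, C.~E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} 86 (1990), no.~432.

\bibitem{P1989} C.~E. Praeger, Highly arc transitive digraphs, \emph{European J. Combin.} 10 (1989), 281--292.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{Tutte} W.~T. Tutte, A family of cubical graphs, \emph{Proc. Cambridge Philos. Soc.} 43 (1947), 459--474.

\bibitem{Weiss} R. Weiss, The nonexistence of $8$-transitive graphs, \emph{Combinatorica} 1 (1981), 309--311.

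\bibitem{Wilton} H. Wilton, Alternating quotients of free groups, \emph{Enseign. Math.} 58 (2012), 49--60.

\bibitem{YC} F.-G. Yin and L. Chen, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, I, arXiv:2502.11670.

\bibitem{YFX} F.-G. Yin, Y.-Q. Feng and B. Xia, The smallest vertex-primitive $2$-arc-transitive digraph, arXiv:2206.05908.

\end{thebibliography}

\end{document}
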